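\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pto}{\stackrel{P}{\to}}
\newcommand{\dto}{\stackrel{d}{\to}}

\begin{document}

\begin{center}
{\large\bf ON THE VALIDITY OF DATA-DRIVEN RESAMPLE SIZES\\[2pt]
FOR THE $m$-OUT-OF-$n$ BOOTSTRAP}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\it Abstract:}
When the ordinary bootstrap fails, a standard remedy is to resample $m$ of the $n$ observations and to choose $m$ by the rule of Bickel and Sakov. The existing justification of this rule assumes that the random limits of the bootstrap laws at different sampling fractions are almost surely distinct. We show that no such assumption is needed in problems with a Gaussian local limit, because there two of these limits can agree only if both are correct. Used with the L\'evy distance, the rule is therefore consistent for every directionally differentiable function of a Hilbert space valued mean, and for every estimator with local limit laws in a smooth parametric model. The same holds with the Kolmogorov distance if the limit law is continuous. Neither restriction can be dropped. With the Kolmogorov distance the rule fails for a mean on the boundary, and in a problem with a Poisson limit it fails for every distance. For arbitrary statistics we give a different rule that satisfies a finite-sample oracle inequality, and we prove that its adaptation factor $(\log\log n)^{1/2}$ cannot be improved by any estimator.

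\vspace{9pt}
\noindent{\it Key words and phrases:}
Adaptation; Directional differentiability; Gaussian shift experiment; Subsampling; Zero-one law.
\end{quotation}

\section{Introduction}

Many quantities of practical interest depend on the data distribution in a non-smooth way. Examples include the best of several treatment means, a variance component on its boundary, and a repeated eigenvalue. In such problems the bootstrap law typically converges to a random limit instead of the sampling distribution (D\"umbgen, 1993; Beran, 1997; Andrews, 2000; Fang and Santos, 2019). Resamples of size $m$, with $m\to\infty$ and $m/n\to0$, restore consistency (Politis and Romano, 1994; Bickel, G\"otze and van Zwet, 1997). These two conditions do not tell the analyst which $m$ to use.

Several ways of choosing $m$ from the data are available. They include empirical risk criteria (Hall, Horowitz and Jing, 1995), calibration and minimum volatility methods (Politis, Romano and Wolf, 1999), and rules built for one form of non-regularity (Chakraborty, Laber and Zhao, 2013). The best known general-purpose rule is that of Bickel and Sakov (2008). It computes the bootstrap law along a geometric sequence of resample sizes and selects the size at which the law changes least. G\"otze and Ra\v{c}kauskas (2001) studied a closely related rule and obtained rates under expansions of the bootstrap error.

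The reasoning behind the rule is that bootstrap laws agree with one another when they are right and disagree when they are wrong. The first half is clear. The second half enters the theory of Bickel and Sakov as a hypothesis: the random limits at different values of $m/n$ are assumed to be almost surely distinct. This is much more than inconsistency of the ordinary bootstrap, and it has to be checked for each statistic. To our knowledge it has remained open whether the rule is valid for any of the standard general classes of non-regular problems. Optimality is understood only under expansions, and the lack of an optimality theorem for subsampling was noted again by Miao (2026).

This paper answers both questions for independent observations. We first prove a rigidity theorem for problems with a Gaussian local limit: almost surely, if the limiting bootstrap laws at two sampling fractions coincide, then both equal the true limit law. Consistency of the rule follows for two large classes of problems, with no separation hypothesis. We then show by example where this conclusion stops. In particular, the rule with the usual Kolmogorov distance fails in the boundary problem of Andrews (2000). Finally, for statistics with no structure at all, we determine the order of the cost of choosing the resample size from the data.

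The description of bootstrap limits as local limit laws at a random point is due to D\"umbgen (1993) and Beran (1997). Smoothness of expectations in a Gaussian shift experiment was used by Hirano and Porter (2012) to rule out regular estimators of non-smooth parameters, and our rigidity argument is in the same spirit. The general rule uses the comparison scheme of Goldenshluger and Lepski (2011). An iterated logarithm of the kind found here is known in tail index estimation (Carpentier and Kim, 2015; Boucheron and Thomas, 2015).

Section \ref{sec:gauss} states the rigidity and consistency theorems. Section \ref{sec:apply} applies them to the nonparametric and parametric bootstrap. Section \ref{sec:counter} gives the counterexamples, and Section \ref{sec:general} treats arbitrary statistics. Section \ref{sec:discuss} discusses the scope of the results. All proofs are in the Appendix.

\section{The Bickel--Sakov Rule under a Gaussian Local Limit}\label{sec:gauss}

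\subsection{The rule}

Let $L_n$ be the law of a real-valued root computed from $n$ independent and identically distributed observations, and suppose that $L_n$ converges weakly to $L$. Let $L_m^*$ be the bootstrap law based on resamples of size $m$. We identify laws with their distribution functions and write $\cL(Y)$ for the law of $Y$. The L\'evy distance, which metrizes weak convergence, is
\[
d(F,F')=\inf\{\epsilon>0: F(t-\epsilon)-\epsilon\le F'(t)\le F(t+\epsilon)+\epsilon\ \mbox{ for all }t\}.
\]

Fix $q\in(0,1)$ and put $m_j=\lceil q^jn\rceil$ for $j=0,\ldots,J_n$. Throughout, $J_n\to\infty$ and $m_{J_n}\to\infty$, both arbitrarily slowly. Some lower cutoff is unavoidable, since otherwise consecutive sizes eventually coincide. Given a distance $\rho$ between laws, the rule selects
\begin{equation}\label{eq:BS}
\hat\jmath=\arg\min_{0\le j<J_n}\rho\big(L^*_{m_j},L^*_{m_{j+1}}\big),\qquad \hat m=m_{\hat\jmath},
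\end{equation}
with ties resolved in favor of the largest resample size. The full size $m_0=n$ is always a candidate.

We call $\rho$ {\it suitable} if $\rho\ge d$, and if $\rho(F_k,F_k')\to0$ whenever $F_k$ and $F_k'$ both converge weakly to $L$. The L\'evy and Prokhorov distances are always suitable. The Kolmogorov distance $\|F-F'\|_\infty$ is suitable when $L$ is continuous.

\subsection{Rigidity and consistency}

Let $G$ be a centered Gaussian element of a separable Banach space $\B$. Its support $S$ is a closed linear subspace. Let $\xi$ be uniform on $[0,1]$ and independent of $G$. For Borel functions $U:\B\times[0,1]\to\R$ and $\psi:\B\to\R$, define
\[
M(h)=\cL\{U(G+h,\xi)\},\qquad K(h)=\cL\{U(G+h,\xi)-\psi(h)\},\qquad h\in\B.
\]
Here $U$ is the limiting form of the estimator, $\psi$ is the local form of the parameter, and $K(h)$ is the limit law of the root under a local perturbation $h$. We use the following conditions.
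\begin{enumerate}
\item[(A1)] The function $\psi$ is continuous, and $h\mapsto M(h)$ is weakly continuous.
\item[(A2)] For some $\kappa>0$, $\psi(th)=t^\kappa\psi(h)$ for all $t\ge0$ and $h\in\B$. Either $\kappa=1$, or $U(x,u)=\psi(x)$ for all $x$ and $u$.
\item[(A3)] $L=K(0)$. There are random elements $Z_n\dto Z$ of $\B$, with $\cL(Z)$ absolutely continuous with respect to $\cL(G)$, such that
\[
\max_{0\le j\le J_n}d\Big\{L^*_{m_j},K\big((m_j/n)^{1/2}Z_n\big)\Big\}\pto0.
\]
\end{enumerate}
These conditions describe the bootstrap limits but say nothing about separating them. We call the problem {\it equivariant} if $M(h)$ is a translate of $M(0)$ for every $h\in S$.

\begin{theorem}\label{thm:rigid}
Assume (A1) and (A2), and let $0<s'<s$. Then
\[
P\{K(sG)=K(s'G)\ne K(0)\}=0.
\]
If the problem is not equivariant, then $P\{K(sG)=K(s'G)\}=0$. If it is equivariant and $U=\psi$, then $K(h)=K(0)$ and $\psi(th)=t\psi(h)$ for all $h\in S$ and $t\in\R$.
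\end{theorem}

\begin{theorem}\label{thm:main}
Assume (A1)--(A3), and let $\rho$ be suitable. Then $d(L^*_{\hat m},L)\pto0$. If the problem is not equivariant, then also $\hat m/n\pto0$.
\end{theorem}

\noindent{\bf Remark 1.}
The map $h\mapsto K(h)$ is in general not smooth, because $\psi$ has kinks. The proof therefore separates shape from location. The shape of $K(h)$ does not involve $\psi$ and is analytic in $h$, so equality of two shapes obeys a zero-one law. If the shape is constant, an entire function argument shows that the location of $M(h)$ is linear along lines through the origin.

\medskip
\noindent{\bf Remark 2.}
Theorem \ref{thm:main} still holds if each $L^*_{m_j}$ is replaced by the empirical law of $B_n$ Monte Carlo draws, provided $B_n/\log\log n\to\infty$. Indeed, $J_n=O(\log n)$, so the Dvoretzky--Kiefer--Wolfowitz inequality and a union bound preserve (A3).

\section{Consistency for the Nonparametric and Parametric Bootstrap}\label{sec:apply}

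\subsection{Non-smooth functions of a mean}

Let $X_1,\ldots,X_n$ take values in a separable Hilbert space $\B$, with mean $\mu$ and $E\|X_1\|^2<\infty$. Let $\phi:\B\to\R$ be Borel. Suppose that, for some $\kappa>0$ and $\psi:\B\to\R$,
\begin{equation}\label{eq:had}
t_k^{-\kappa}\{\phi(\mu+t_kh_k)-\phi(\mu)\}\to\psi(h)\quad\mbox{whenever }t_k>0,\ t_k\to0,\ h_k\to h.
\end{equation}
For $\kappa=1$ this is Hadamard directional differentiability. The root is $n^{\kappa/2}\{\phi(\bar X_n)-\phi(\mu)\}$. The bootstrap law $L_m^*$ is the conditional law of $m^{\kappa/2}\{\phi(\bar X_m^*)-\phi(\bar X_n)\}$, where $\bar X_m^*$ is the mean of $m$ draws with replacement.

\begin{theorem}\label{thm:np}
Assume (\ref{eq:had}), and let $\rho$ be suitable. Then $d(L^*_{\hat m},L)\pto0$. Moreover, either the ordinary bootstrap is consistent, that is, $d(L_n^*,L)\pto0$, or $\hat m/n\pto0$.
\end{theorem}

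\noindent{\bf Remark 3.}
Every continuous convex function, and every difference of two such functions, satisfies (\ref{eq:had}) with $\kappa=1$. This covers the maximum of several means, the distance of a mean from a closed convex set, and the largest eigenvalue of a second moment matrix when fourth moments are finite. Any pattern of ties is allowed. The case $\phi(x)=\|x\|^2$, $\mu=0$, $\kappa=2$ covers degenerate $V$-statistics whose kernel is an inner product of square integrable features.

\subsection{Arbitrary estimators in a smooth model}

Let $\{P_\theta\}$, indexed by an open subset of $\R^p$, be differentiable in quadratic mean at the true value $\theta_0$, with nonsingular Fisher information. Let $\phi$ satisfy (\ref{eq:had}) at $\theta_0$ with $\kappa=1$, and let $T_n$ be any estimator of $\phi(\theta)$. Write $L_m(\theta)$ for the law of $m^{1/2}\{T_m-\phi(\theta)\}$ under $P_\theta$. Then $L_n=L_n(\theta_0)$, and the parametric bootstrap law is $L_m^*=L_m(\hat\theta_n)$ for a pilot estimator $\hat\theta_n$.

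\begin{theorem}\label{thm:par}
Assume that i) for each $h\in\R^p$, $n^{1/2}\{T_n-\phi(\theta_0)\}$ converges in distribution under $P_{\theta_0+h/\sqrt n}$; and ii) under $P_{\theta_0}$, $n^{1/2}(\hat\theta_n-\theta_0)$ converges to a law with a Lebesgue density. If $\rho$ is suitable, then $d(L^*_{\hat m},L)\pto0$.
\end{theorem}

\noindent{\bf Remark 4.}
Condition i) asks only that local limits exist. The estimator need not be regular, or even continuous in the data, so superefficient and post-selection estimators are allowed.

\section{Two Counterexamples}\label{sec:counter}

The first example shows that the distance must be suitable. The second shows that the rule can fail, whatever the distance, when the local limit is not Gaussian.

\begin{theorem}\label{thm:counter}
In both of the following problems, $d(L_m^*,L)\pto0$ for every deterministic sequence with $m\to\infty$ and $m/n\to0$. In neither does $d(L^*_{\hat m},L)$ tend to zero in probability.
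\begin{enumerate}
\item[(a)] The $X_i$ are real with mean $0$ and variance $1$, the root and bootstrap are those of Theorem \ref{thm:np} with $\phi(x)=\max(x,0)$, and $\rho$ is the Kolmogorov distance. Here $P(\hat m=n,\ \bar X_n>0)\to1/2$.
\item[(b)] The $X_i$ are uniform on $(0,1)$, the root is the test statistic $\min(1,n\min_iX_i)$, its bootstrap version is $\min(1,m\min_{i\le m}X_i^*)$, and $\rho$ is any metric. Here
\[
\liminf_{n\to\infty}P(\hat m=n,\ L^*_{\hat m}\mbox{ is the point mass at }1)\ge e^{-1/q}.
\]
\end{enumerate}
\end{theorem}

\noindent{\bf Remark 5.}
In (a), when $\bar X_n>0$, the bootstrap law has an atom at $-m^{1/2}\bar X_n$. The Kolmogorov distance registers the whole mass of this atom whenever it moves, however slightly. That mass is smallest at $m=n$, so the rule prefers the size that it was designed to avoid. By Theorem \ref{thm:np}, using the L\'evy distance removes the failure.

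\section{Extension to Arbitrary Statistics}\label{sec:general}

Now let $T_m$ be any symmetric statistic of $m$ observations. Let $R_m=\tau_m(T_m-\theta)$ and $L_m=\cL(R_m)$, where $\tau_m$ is a known positive nondecreasing sequence. Since $T_m$ may be sensitive to ties, we resample without replacement. Let $\hat L_m$ be the empirical law of $\tau_m(T_{m,I}-T_n)$ over all subsets $I$ of size $m$, where $T_{m,I}$ is the statistic computed on $I$. The rule is as follows.
\begin{enumerate}
\item Let $\cM=\{1,2,4,\ldots\}\cap[1,n]$ and $N=|\cM|$. Put $\Lambda_n=\{\log(3N^2)\}^{1/2}$ and
\[
r_m=\Lambda_n\{(2m/n)^{1/2}+\tau_m/\tau_n\}.
\]
\item For $m\in\cM$, compute $A(m)=\max_{m'\in\cM,\,m'\ge m}\{d(\hat L_m,\hat L_{m'})-2r_{m'}\}_+$.
\item Return a minimizer $\tilde m$ of $A(m)+2r_m$ over $\cM$.
\end{enumerate}
We measure the bias at size $m$ by $b_n(m)=\max_{m'\in\cM,\,m'\ge m}d(L_{m'},L_n)$. Nothing is assumed about its form.

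\begin{theorem}\label{thm:oracle}
For every $n$ and every distribution of the data, with probability at least $1-1/N-P(|R_n|>\Lambda_n)$,
\[
d(\hat L_{\tilde m},L_n)\le5\min_{m\in\cM}\{b_n(m)+r_m\}.
\]
In particular, $d(\hat L_{\tilde m},L)\pto0$ whenever $L_n$ converges weakly to $L$ and $\tau_n/(\log\log n)^{1/2}\to\infty$.
\end{theorem}

For $\tau_m=m^{1/2}$, the bound is within a factor of order $(\log\log n)^{1/2}$ of
\[
e_n(P)=\min_{m\in\cM}\{b_n(m)+(m/n)^{1/2}\}.
\]
This is the accuracy that can be guaranteed by someone who knows the bias under the data distribution $P$. The factor is necessary, even for estimators that do not use resampling.

\begin{theorem}\label{thm:lower}
There are symmetric statistics $T_m$, with $\tau_m=m^{1/2}$, and a family $\mathcal P$ under each member of which $L_n$ converges weakly, such that
\[
\liminf_{n\to\infty}\ \inf_{\hat H_n}\ \sup_{P\in\mathcal P}\
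P\Big\{d(\hat H_n,L_n)\ge\tfrac1{24}(\log\log n)^{1/2}e_n(P)\Big\}\ge\frac12 .
\]
The infimum is over all estimators $\hat H_n$ based on $n$ observations.
\end{theorem}

\section{Discussion}\label{sec:discuss}

For the problems of Section \ref{sec:apply}, the Bickel--Sakov rule needs no case-by-case justification. It should be run with the L\'evy distance unless the limit law is known to be continuous. When no Gaussian local structure is available, the rule of Section \ref{sec:general} remains valid.

Three limitations should be noted. First, the consistency results hold at a fixed distribution. They do not remove the lack of uniformity described by Andrews and Guggenberger (2010). Second, Theorem \ref{thm:main} gives no rate, and the optimality in Section \ref{sec:general} is a worst-case statement. For a particular smooth statistic, the ordinary bootstrap can be much more accurate than $e_n(P)$. Third, cube root estimators are covered by Theorem \ref{thm:oracle} but not by (A3), because changing $m$ also rescales the index of their limiting Gaussian process. Extending Theorem \ref{thm:main} to such scalings, and to block resampling of time series, would be useful.

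\appendix
\section{Proofs}

\subsection{Proof of Theorem \ref{thm:rigid}}

We use the series representation of a Gaussian element (Bogachev, 1998, Chapter 3). We may take $G=\sum_k\gamma_ke_k$, where the $\gamma_k$ are independent standard normal variables, the sum is finite or converges almost surely, and $S$ is the closed span of the $e_k$. For a finite sum $v=\sum_kc_ke_k$, put $W=\sum_kc_k\gamma_k$ and $\sigma^2=\sum_kc_k^2$. Let $\chi_h$ be the characteristic function of $M(h)$. Shifting finitely many of the $\gamma_k$ gives, for $z\in\B$ and $t\in\R$,
\begin{equation}\label{eq:CM}
\chi_{z+tv}(\omega)=E\big[e^{i\omega U(G+z,\xi)}\exp(tW-t^2\sigma^2/2)\big].
\end{equation}
The right side is an entire function of $t$, and its modulus is at most $\exp\{\sigma^2({\rm Im}\,t)^2/2\}$.

The following two lemmas are standard. We include their short proofs.

\begin{lemma}\label{lem:01}
Let $F:\B\to\mathbb C$ be continuous, with $t\mapsto F(z+te_k)$ real-analytic for every $z$ and $k$. If $P\{F(G)=0\}>0$, then $F$ vanishes on $S$.
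\end{lemma}

\begin{proof}
Let $I$ be the indicator of $\{F(G)=0\}$. With all coordinates but $\gamma_k$ fixed, $F(G)$ either vanishes identically or has countably many zeros. Hence integrating out $\gamma_k$ leaves $I$ unchanged almost surely. Doing so successively gives $I=E(I\mid\gamma_k,\,k>l)$ almost surely, for every $l$. By Kolmogorov's zero-one law, $I$ is almost surely constant. Thus $F(G)=0$ almost surely, and continuity gives the claim.
\end{proof}

\begin{lemma}\label{lem:shape}
Let $Q$ and $Q'$ be laws on $\R$ with characteristic functions $\chi$ and $\chi'$. If $\prod_l\chi(\omega_l)=\prod_l\chi'(\omega_l)$ for every finite sequence with $\sum_l\omega_l=0$, then $Q'$ is a translate of $Q$.
\end{lemma}

\begin{proof}
Let $(Y_l)$ and $(Y_l')$ be infinite independent samples from $Q$ and $Q'$. By hypothesis, $(Y_l-Y_1)_{l\ge2}$ and $(Y_l'-Y_1')_{l\ge2}$ have the same law. Their empirical measures converge almost surely to $Q$ shifted by $-Y_1$ and to $Q'$ shifted by $-Y_1'$, respectively. These two random measures therefore have the same distribution. The first lies in the closed set of translates of $Q$, so the second does too, almost surely.
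\end{proof}

\noindent{\it Step 1: coincidence forces equivariance.}
Suppose that $P\{K(sG)=K(s'G)\}>0$. Fix a finite sequence with $\sum_l\omega_l=0$, and let $F(h)=\prod_l\chi_h(\omega_l)$. This product is unchanged when the law is translated, so it is determined by $K(h)$. The function $z\mapsto F(sz)-F(s'z)$ therefore vanishes at $G$ with positive probability. It is continuous by (A1), and analytic in each direction $e_k$ by (\ref{eq:CM}). By Lemma \ref{lem:01} it vanishes on $S$. With $a=s'/s<1$, this gives
\[
F(h)=F(ah)=F(a^2h)=\cdots=F(0),\qquad h\in S,
\]
where the last equality uses continuity. By Lemma \ref{lem:shape}, the problem is equivariant. This proves the second assertion, and also the first in the non-equivariant case.

\medskip
\noindent{\it Step 2: the translation is linear along lines.}
Suppose from now on that, for $h\in S$, $M(h)$ is $M(0)$ shifted by $\beta(h)$. Then $\beta(0)=0$, and $\beta$ is continuous by (A1). Fix a finite sum $v$ as above, and choose $\omega>0$ with $\chi_0(\omega)\ne0$. By (\ref{eq:CM}), the functions
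\[
g_\pm(t)=\chi_{tv}(\pm\omega)/\chi_0(\pm\omega)=e^{\pm i\omega\beta(tv)},\qquad t\in\R,
\]
have entire extensions. Their product is $1$ on $\R$, hence on $\mathbb C$, so they have no zeros. Thus $g_\pm=e^{\pm i\omega f}$ for an entire function $f$ with $f(0)=0$. By continuity, $f(t)=\beta(tv)$ for real $t$. Applying the bound after (\ref{eq:CM}) to both $g_+$ and $g_-$ gives
\begin{equation}\label{eq:im}
\omega\,|{\rm Im}\,f(x+iy)|\le\sigma^2y^2/2-\log|\chi_0(\omega)|,\qquad x,y\in\R.
\end{equation}
By the Borel--Carath\'eodory inequality, $f$ is a polynomial of degree at most two. Its coefficients are real. A nonzero quadratic term would make ${\rm Im}\,f(x+i)$ unbounded in $x$, contradicting (\ref{eq:im}). So $f$ is linear. Since finite sums are dense in $S$,
\begin{equation}\label{eq:lin}
\beta(th)=t\beta(h),\qquad h\in S,\ t\in\R.
\end{equation}

\noindent{\it Step 3: conclusion.}
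Suppose that $\kappa=1$. For $z\in S$, the law $K(sz)$ is $K(0)$ shifted by $s\{\beta(z)-\psi(z)\}$, and similarly for $s'$. Different shifts of a probability law are different. Hence $K(sz)=K(s'z)$ forces $\beta(z)=\psi(z)$, and then $K(sz)=K(0)$.

Suppose that $U=\psi$, and let $h\in S$. As $t\to\infty$,
\[
t^{-\kappa}\psi(G+th)=\psi(h+G/t)\to\psi(h)\quad\mbox{almost surely.}
\]
By (\ref{eq:lin}), the left side has the law of $t^{-\kappa}\psi(G)+t^{1-\kappa}\beta(h)$. Hence $t^{1-\kappa}\beta(h)\to\psi(h)$. If $\kappa=1$, then $\beta(h)=\psi(h)$. If $\kappa<1$, then $\beta(h)=\psi(h)=0$. If $\kappa>1$, then $\psi$ vanishes on $S$, so $M(h)$ is the point mass at zero and $\beta$ vanishes too. In every case $\beta=\psi$ on $S$, and so $K(h)=K(0)$. Together with (\ref{eq:lin}), this proves the third assertion and completes the proof of the first. \qed

\subsection{Proof of Theorem \ref{thm:main}}

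Let $\epsilon_n\pto0$ be the maximum in (A3), and let $w(r)=\sup_{\|h\|\le r}d\{K(h),L\}$. By (A1), $w(r)\to0$ as $r\to0$. Since $m_j/n\le q^j+1/n$,
\begin{equation}\label{eq:tail}
d(L^*_{m_j},L)\le\epsilon_n+w\big\{(q^j+1/n)^{1/2}\|Z_n\|\big\},\qquad 0\le j\le J_n.
\end{equation}
The right side tends to zero in probability for $j=J_n-1$ and $j=J_n$. Since $\rho$ is suitable, the minimum in (\ref{eq:BS}) tends to zero in probability. As $d\le\rho$,
\begin{equation}\label{eq:min}
d\big(L^*_{m_{\hat\jmath}},L^*_{m_{\hat\jmath+1}}\big)\pto0.
\end{equation}

Put $K_j=K(q^{j/2}Z)$. For fixed $j$, (A1) and (A3) give $(L^*_{m_j},L^*_{m_{j+1}})\dto(K_j,K_{j+1})$. By (\ref{eq:min}) and the portmanteau theorem, for $\epsilon\ge0$ and $\eta>0$,
\[
\limsup_nP\{\hat\jmath=j,\ d(L^*_{m_j},L)\ge\epsilon\}\le P\{d(K_j,K_{j+1})\le\eta,\ d(K_j,L)\ge\epsilon\}.
\]
As $\eta\downarrow0$, the right side decreases to $P\{K_j=K_{j+1},\ d(K_j,L)\ge\epsilon\}$. By Theorem \ref{thm:rigid} and absolute continuity, this probability is zero for $\epsilon>0$. Combining this with (\ref{eq:tail}), for every fixed $J$ and $\epsilon>0$,
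\[
\limsup_nP\{d(L^*_{\hat m},L)\ge\epsilon\}\le\limsup_nP\big[\epsilon_n+w\{(q^J+1/n)^{1/2}\|Z_n\|\}\ge\epsilon\big].
\]
The right side tends to zero as $J\to\infty$, because $\|Z_n\|$ is bounded in probability.

In the non-equivariant case Theorem \ref{thm:rigid} also allows $\epsilon=0$. Then $P(\hat\jmath=j)\to0$ for each $j$, so $\hat m/n\pto0$. \qed

\subsection{Proof of Theorem \ref{thm:np}}

Let $Z_n=n^{1/2}(\bar X_n-\mu)$, let $G$ be its Gaussian limit, and take $U=\psi$. A diagonal argument applied to (\ref{eq:had}) shows that $\psi$ is continuous, and rescaling $t_k$ shows that it is positively homogeneous of degree $\kappa$. So (A1) and (A2) hold.

Put $\psi_m(x)=m^{\kappa/2}\{\phi(\mu+m^{-1/2}x)-\phi(\mu)\}$. By (\ref{eq:had}) and the extended continuous mapping theorem, $L_n=\cL\{\psi_n(Z_n)\}$ converges weakly to $K(0)$. Let $Q_{m,n}$ be the conditional law of $m^{1/2}(\bar X_m^*-\bar X_n)$, and define
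\[
K_{m,n}(h)=\cL\{\psi_m(Y+h)-\psi_m(h)\},\qquad Y\sim Q_{m,n}.
\]
Then $L_m^*=K_{m,n}\{(m/n)^{1/2}Z_n\}$ exactly.

We follow the coupling argument of Bickel and Freedman (1981). Let $\mathcal W$ be the quadratic Wasserstein distance, $P$ the law of $X_1$, and $P_n$ the empirical law. Take $m$ independent copies of an optimal coupling of $P_n$ and $P$, and center them. Variances add in a Hilbert space, so
\[
\mathcal W\{Q_{m,n},\cL(G)\}\le\mathcal W(P_n,P)+\mathcal W\{\cL(Z_m),\cL(G)\}.
\]
Convergence in $\mathcal W$ is equivalent to weak convergence together with convergence of second moments. The first term therefore tends to zero almost surely, and the second tends to zero as $m\to\infty$. Hence
\begin{equation}\label{eq:W}
\sup_{m\ge m_{J_n}}\mathcal W\{Q_{m,n},\cL(G)\}\to0\quad\mbox{almost surely.}
\end{equation}
On this event, for every compact $C\subset\B$,
\begin{equation}\label{eq:unif}
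\sup_{m\ge m_{J_n}}\ \sup_{h\in C}\ d\{K_{m,n}(h),K(h)\}\to0.
\end{equation}
Otherwise the distance would stay bounded away from zero along a subsequence with $n\to\infty$, $m\to\infty$ and $h\to h_0$. Along that subsequence, (\ref{eq:had}) and (\ref{eq:W}) give $K_{m,n}(h)\to K(h_0)$, while $K(h)\to K(h_0)$ by continuity, a contradiction.

The sequence $Z_n$ is uniformly tight, and $\{sz:0\le s\le1,\ z\in C\}$ is compact whenever $C$ is. So (\ref{eq:unif}) gives (A3), and Theorem \ref{thm:main} applies. If the problem is not equivariant, then $\hat m/n\pto0$. If it is equivariant, then $K(G)=L$ almost surely by Theorem \ref{thm:rigid}, and (A3) with $j=0$ gives $d(L_n^*,L)\pto0$. \qed

\subsection{Proof of Theorem \ref{thm:par}}

Let $G$ be centered normal with covariance equal to the inverse Fisher information, and let $M(h)$ be the limit law in condition i). We use the asymptotic representation theorem (van der Vaart, 1998, Theorem 7.10). It states that, under differentiability in quadratic mean with nonsingular information, a sequence of statistics that converges in distribution under every local parameter $h$ has limits of the form $\cL\{U(G+h,\xi)\}$ for a single Borel function $U$. In particular, $M$ is continuous in total variation. The derivative $\psi$ of $\phi$ is continuous and positively homogeneous of degree one. So (A1) and (A2) hold.

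Let $h_m\to h$. By differentiability in quadratic mean, the Hellinger distance between $P_{\theta_0+h_m/\sqrt m}$ and $P_{\theta_0+h/\sqrt m}$ is $o(m^{-1/2})$. The total variation distance between their $m$-fold products therefore tends to zero. Also $m^{1/2}\{\phi(\theta_0+h_m/\sqrt m)-\phi(\theta_0)\}\to\psi(h)$. Hence $L_m(\theta_0+h_m/\sqrt m)\to K(h)$ weakly. It follows that $d\{L_m(\theta_0+h/\sqrt m),K(h)\}\to0$ uniformly for $h$ in compact sets, and that $L=K(0)$.

With $Z_n=n^{1/2}(\hat\theta_n-\theta_0)$, we have $L_m^*=L_m(\theta_0+h/\sqrt m)$ for $h=(m/n)^{1/2}Z_n$. Condition ii) and $m_{J_n}\to\infty$ now give (A3), and Theorem \ref{thm:main} applies. \qed

\subsection{Proof of Theorem \ref{thm:counter}}

(a) Consistency for deterministic sequences follows from (\ref{eq:unif}), whose proof works for any lower cutoff tending to infinity.

Let $\Phi$ be the standard normal distribution function, and let $F_j$ be the conditional distribution function of $m_j^{1/2}(\bar X^*_{m_j}-\bar X_n)$. By (\ref{eq:W}) and continuity of $\Phi$, we have $\delta_n:=\max_j\|F_j-\Phi\|_\infty\to0$ almost surely. Put $h_j=m_j^{1/2}\bar X_n$, and consider the event $\bar X_n>0$. The bootstrap root is then the maximum of $m_j^{1/2}(\bar X^*_{m_j}-\bar X_n)$ and $-h_j$, so
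\[
L^*_{m_j}(t)=F_j(t)\,1\{t\ge-h_j\}.
\]
For large $n$ the $m_j$, and hence the $h_j$, are strictly decreasing. The difference $L^*_{m_j}-L^*_{m_{j+1}}$ is zero below $-h_j$, equals $F_j$ on $[-h_j,-h_{j+1})$, and is at most $2\delta_n$ in absolute value elsewhere. Therefore
\[
\big|\,\|L^*_{m_j}-L^*_{m_{j+1}}\|_\infty-\Phi(-h_{j+1})\big|\le2\delta_n,\qquad 0\le j<J_n.
\]
The numbers $\Phi(-h_{j+1})$ increase with $j$. So $\hat\jmath=0$ as soon as $\Phi(-h_2)-\Phi(-h_1)>4\delta_n$. Jointly with $n^{1/2}\bar X_n\dto Z\sim N(0,1)$, this difference converges to $\Phi(-qZ)-\Phi(-q^{1/2}Z)$, which is positive for $Z>0$. Thus $P(\hat m\ne n,\ \bar X_n>0)\to0$, and $P(\hat m=n,\ \bar X_n>0)\to1/2$.

Finally, $d(L_n^*,L)$ converges jointly to $d\{K(Z),K(0)\}$. For $z\ge0$ we have $K(z)=\cL\{\max(G,-z)\}$, which differs from $K(0)$ when $z>0$. So $L^*_{\hat m}$ is inconsistent.

(b) Here $L=\cL\{\min(1,E)\}$ with $E$ standard exponential. Let $\mathbb F_n$ be the empirical distribution function. For $0\le t<1$,
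\[
1-L_m^*(t)=\{1-\mathbb F_n(t/m)\}^m.
\]
The variable $m\mathbb F_n(t/m)$ has mean $t$ and variance at most $tm/n$. So the right side tends to $e^{-t}$ in probability when $m\to\infty$ and $m/n\to0$.

On the event $\min_iX_i\ge1/m_1$, both $L^*_{m_0}$ and $L^*_{m_1}$ are the point mass at $1$. Their distance is zero, so $\hat m=n$. This event has probability $(1-1/m_1)^n\to e^{-1/q}$. \qed

\subsection{Proof of Theorem \ref{thm:oracle}}

Let $V_m$ be the empirical law of $\tau_m(T_{m,I}-\theta)$ over all subsets $I$ of size $m$, and let $k=\lfloor n/m\rfloor\ge n/(2m)$. As in Hoeffding (1963), $V_m$ is the average, over permutations of the data, of the empirical laws obtained from $k$ disjoint blocks. Each of these is the empirical law of $k$ independent draws from $L_m$. Its Kolmogorov distance $D$ from $L_m$ satisfies $P(D>x)\le2e^{-2kx^2}$ (Massart, 1990), so
\[
Ee^{kD^2}\le1+\int_0^\infty2e^{u}e^{-2u}\,du=3.
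\]
Jensen's inequality gives $E\exp(k\|V_m-L_m\|_\infty^2)\le3$; see Romano and Shaikh (2012) for a similar argument. By Markov's inequality,
\[
P\big\{\|V_m-L_m\|_\infty>\Lambda_n(2m/n)^{1/2}\big\}\le3e^{-\Lambda_n^2}=N^{-2}.
\]
The law $\hat L_m$ is $V_m$ shifted by $-(\tau_m/\tau_n)R_n$, so $d(\hat L_m,V_m)\le(\tau_m/\tau_n)|R_n|$. Hence, with the stated probability,
\begin{equation}\label{eq:good}
d(\hat L_m,L_m)\le r_m\quad\mbox{for all }m\in\cM.
\end{equation}

Assume (\ref{eq:good}) and fix $m\in\cM$. For $m'\ge m$ we have $d(\hat L_m,\hat L_{m'})\le r_m+r_{m'}+2b_n(m)$ and $r_m\le r_{m'}$. Thus $A(m)\le2b_n(m)$. By the definition of $A$, the distance $d(\hat L_{\tilde m},\hat L_m)$ is at most $A(\tilde m)+2r_m$ if $\tilde m\le m$, and at most $A(m)+2r_{\tilde m}$ otherwise. In either case,
\[
d(\hat L_{\tilde m},\hat L_m)\le\{A(\tilde m)+2r_{\tilde m}\}+\{A(m)+2r_m\}\le2\{A(m)+2r_m\}\le4\{b_n(m)+r_m\}.
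\]
Adding $d(\hat L_m,L_n)\le r_m+b_n(m)$ proves the inequality.

Suppose that $L_n\to L$ weakly and $\tau_n/(\log\log n)^{1/2}\to\infty$. Then $P(|R_n|>\Lambda_n)\to0$, and $r_m\to0$ for fixed $m$. Also $\limsup_nb_n(m)\le\sup_{m'\ge m}d(L_{m'},L)$, which tends to zero as $m\to\infty$. This proves consistency. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

Let an observation be a sequence $(X^{(0)},X^{(1)},\ldots)$ of independent $N(\mu_j,1)$ variables. Let $\mathcal P$ consist of the laws with $\mu_0=0$ and at most one nonzero $\mu_j$. Put $\theta=0$ and $T_m=m^{-1/2}R_m$, where
\[
R_m=c_m\bar X_m^{(0)}+\sum_{j\ge1:\,2^j\le m}2^{j/2-1}\bar X_m^{(j)}.
\]
The sum has variance at most $1/2$, and we choose the constant $c_m$ so that $R_m$ has variance one. Then
\[
L_m=N\Big(\sum_{j\ge1:\,2^j\le m}2^{j/2-1}\mu_j,\ 1\Big),
\]
which is eventually constant in $m$.

Let $l=\lfloor(\log_2n)/2\rfloor$ and $a=\{(\log l)/2\}^{1/2}$. Let $P_0$ have all means zero. For $1\le j\le l$, let $P_j$ have $\mu_j=an^{-1/2}$. Under $P_0$ we have $b_n(1)=0$, and under $P_j$ we have $b_n(2^j)=0$. So
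\[
e_n(P_j)\le2^{j/2}n^{-1/2},\qquad 0\le j\le l.
\]
For $j\ge1$, the law $L_n$ under $P_j$ is $N(s_j,1)$ with $s_j=2^{j/2-1}an^{-1/2}$, and $s_j\le1$ for large $n$.

For $0<s\le1$, the L\'evy distance $\epsilon$ between $N(0,1)$ and $N(s,1)$ satisfies $\epsilon\le s$ and
\[
\epsilon\ge2\Phi\{(s-\epsilon)/2\}-1\ge(s-\epsilon)/3.
\]
Hence $\epsilon\ge s/4$. Given an estimator $\hat H_n$, let $\mathcal E$ be the event that $d\{\hat H_n,N(0,1)\}<an^{-1/2}/16$. Under $P_0$, the error on $\mathcal E^c$ is at least $a\,e_n(P_0)/16$. Under $P_j$ with $j\ge1$, the error on $\mathcal E$ is at least
\[
s_j/4-an^{-1/2}/16\ge2^{j/2}an^{-1/2}/16\ge a\,e_n(P_j)/16.
\]

The likelihood ratios $dP_j^n/dP_0^n$, $1\le j\le l$, are independent under $P_0^n$, with mean one and variance $e^{a^2}-1$. The chi-square divergence of $\bar P=l^{-1}\sum_{j=1}^lP_j^n$ from $P_0^n$ is therefore $(e^{a^2}-1)/l\le l^{-1/2}$. It follows that $P_0^n(\mathcal E^c)+\bar P(\mathcal E)\ge1-l^{-1/4}$. So, for some $0\le j\le l$,
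\[
P_j^n\{d(\hat H_n,L_n)\ge a\,e_n(P_j)/16\}\ge(1-l^{-1/4})/2.
\]
Since $l\to\infty$ and $a/16\ge(\log\log n)^{1/2}/24$ for large $n$, the theorem follows. \qed

\section*{References}
\begingroup
\small
\setlength{\parindent}{-1.5em}
\setlength{\leftskip}{1.5em}
\setlength{\parskip}{2pt}

\hspace*{-1.5em}Andrews, D. W. K. (2000). Inconsistency of the bootstrap when a parameter is on the boundary of the parameter space. {\it Econometrica} {\bf 68}, 399--405.

Andrews, D. W. K. and Guggenberger, P. (2010). Asymptotic size and a problem with subsampling and with the $m$ out of $n$ bootstrap. {\it Econometric Theory} {\bf 26}, 426--468.

Beran, R. (1997). Diagnosing bootstrap success. {\it Ann. Inst. Statist. Math.} {\bf 49}, 1--24.

Bickel, P. J. and Freedman, D. A. (1981). Some asymptotic theory for the bootstrap. {\it Ann. Statist.} {\bf 9}, 1196--1217.

Bickel, P. J., G\"otze, F. and van Zwet, W. R. (1997). Resampling fewer than $n$ observations: gains, losses, and remedies for losses. {\it Statist. Sinica} {\bf 7}, 1--31.

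Bickel, P. J. and Sakov, A. (2008). On the choice of $m$ in the $m$ out of $n$ bootstrap and confidence bounds for extrema. {\it Statist. Sinica} {\bf 18}, 967--985.

Bogachev, V. I. (1998). {\it Gaussian Measures}. American Mathematical Society.

Boucheron, S. and Thomas, M. (2015). Tail index estimation, concentration and adaptivity. {\it Electron. J. Stat.} {\bf 9}, 2751--2792.

Carpentier, A. and Kim, A. K. H. (2015). Adaptive and minimax optimal estimation of the tail coefficient. {\it Statist. Sinica} {\bf 25}, 1133--1144.

Chakraborty, B., Laber, E. B. and Zhao, Y. (2013). Inference for optimal dynamic treatment regimes using an adaptive $m$-out-of-$n$ bootstrap scheme. {\it Biometrics} {\bf 69}, 714--723.

D\"umbgen, L. (1993). On nondifferentiable functions and the bootstrap. {\it Probab. Theory Related Fields} {\bf 95}, 125--140.

Fang, Z. and Santos, A. (2019). Inference on directionally differentiable functions. {\it Rev. Econom. Stud.} {\bf 86}, 377--412.

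Goldenshluger, A. and Lepski, O. (2011). Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. {\it Ann. Statist.} {\bf 39}, 1608--1632.

G\"otze, F. and Ra\v{c}kauskas, A. (2001). Adaptive choice of bootstrap sample sizes. In {\it State of the Art in Probability and Statistics}, IMS Lecture Notes Monogr. Ser. {\bf 36}, 286--309.

Hall, P., Horowitz, J. L. and Jing, B.-Y. (1995). On blocking rules for the bootstrap with dependent data. {\it Biometrika} {\bf 82}, 561--574.

Hirano, K. and Porter, J. R. (2012). Impossibility results for nondifferentiable functionals. {\it Econometrica} {\bf 80}, 1769--1790.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. {\it J. Amer. Statist. Assoc.} {\bf 58}, 13--30.

Massart, P. (1990). The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. {\it Ann. Probab.} {\bf 18}, 1269--1283.

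Miao, H. (2026). Subsampling under two-way clustering with serial correlation. arXiv:2604.27215.

Politis, D. N. and Romano, J. P. (1994). Large sample confidence regions based on subsamples under minimal assumptions. {\it Ann. Statist.} {\bf 22}, 2031--2050.

Politis, D. N., Romano, J. P. and Wolf, M. (1999). {\it Subsampling}. Springer.

Romano, J. P. and Shaikh, A. M. (2012). On the uniform asymptotic validity of subsampling and the bootstrap. {\it Ann. Statist.} {\bf 40}, 2798--2822.

van der Vaart, A. W. (1998). {\it Asymptotic Statistics}. Cambridge University Press.

\endgroup
\end{document}
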